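\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\PD}{\mathbf{PD}}
\newcommand{\tPD}{\widetilde{\mathbf{PD}}}
\newcommand{\QD}{\mathbf{QD}}
\DeclareMathOperator{\Br}{Br}

\title{A Torelli theorem for graphs with an arbitrary stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smoothable compactified Jacobian of a nodal curve is given by a stability condition on the dual graph, and its strata form the poset of polystable divisors on the graph. Torelli theorems for this poset were known for two particular stability conditions, by work of Caporaso--Viviani and of Abreu--Pacini. We prove one for all stability conditions, including the degenerate ones and those that do not come from a polarization. Once the edges that have no effect on the poset are contracted, two such posets are isomorphic exactly when a cyclic equivalence of the graphs matches the stability conditions up to translation. The elements of rank at most two suffice, and this bound is optimal. We apply the result to the isomorphism problem for fine compactified Jacobians.
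\end{abstract}

\maketitle

\section{Introduction}

Torelli's theorem recovers a smooth projective curve from its principally polarized Jacobian. Caporaso and Viviani \cite{CV2} extended it to stable curves by means of the compactified Jacobian of degree $g-1$ and its theta divisor, and Abreu, Pacini and Pagani \cite{APP} recently gave a functorial refinement.

A reducible nodal curve has many other compactified Jacobians. The smoothable ones were classified by Pagani--Tommasi \cite{PT} and Viviani \cite{Viv} in the fine case, and by Fava--Pagani--Viviani \cite{FPV} in general. They correspond to the \emph{V-stability conditions} $\nu$ on the dual graph $\Gamma$, a class strictly larger than the one defined by the polarizations of Oda and Seshadri \cite{OS}. Their strata are indexed by the poset $\PD_\nu(\Gamma)$ of polystable pseudo-divisors.

Two Torelli theorems are known for these posets, both for the canonical polarization of degree $g-1$. The poset of polystable divisors determines exactly the $3$-edge-connectivization of $\Gamma$ up to cyclic equivalence \cite[Theorem 5.3.2]{CV1}. The poset $\QD(\Gamma)$ of quasistable divisors determines exactly the biconnected components of $\Gamma/\Br(\Gamma)$, where $\Br(\Gamma)$ is the set of bridges; this is the main theorem of Abreu and Pacini \cite{AP}. In general the poset depends on the stability condition \cite{MRV}, which leads to the following question:
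\begin{equation}\label{eq:question}
\text{\emph{for arbitrary $\nu$ and $\nu'$, when are $\PD_\nu(\Gamma)$ and $\PD_{\nu'}(\Gamma')$ isomorphic?}}
\end{equation}

We answer it completely. A stability condition can be written as a function from the oriented bonds of $\Gamma$ to $\frac12\Z$, and a bond is \emph{degenerate} if its value is an integer. Contracting a bridge, or one edge of a degenerate bond with two edges, does not change the poset. Doing this as long as possible gives a \emph{reduction} of $(\Gamma,\nu)$. Two pairs are \emph{equivalent} if a cyclic equivalence, with compatible orientations, takes one stability condition to a translate of the other (Definition \ref{def:equiv}).

\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:sharp}]
For any graphs with stability conditions $(\Gamma,\nu)$ and $(\Gamma',\nu')$, the following are equivalent.
\begin{enumerate}
\item The posets $\PD_\nu(\Gamma)$ and $\PD_{\nu'}(\Gamma')$ are isomorphic.
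\item Their subposets of elements of rank at most $2$ are isomorphic.
\item The reductions of $(\Gamma,\nu)$ and $(\Gamma',\nu')$ are equivalent.
\end{enumerate}
The statement is false if $2$ is replaced by $1$.
\end{thm}

The theorem of Caporaso and Viviani is the case $\nu=\nu'=0$. The theorem of Abreu and Pacini follows by a short computation, and in a stronger form: the part of $\QD(\Gamma)$ of rank at most $2$ already determines the biconnected components (Corollary \ref{cor:can}). If the polarization is allowed to vary, quasistable divisors determine $\Gamma/\Br(\Gamma)$ up to cyclic equivalence and no further (Corollary \ref{cor:any}). So the extra information found in \cite{AP} is carried by the stability condition.

Melo, Rapagnetta and Viviani \cite[Section 3]{MRV} asked whether fine compactified Jacobians with isomorphic posets of orbits must be isomorphic. For a fixed curve the answer is negative in general (Example \ref{exa:MRV}), but it is positive in the following case.

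\begin{thm}[Theorem \ref{thm:geom}]
Let $X$ be a nodal curve whose dual graph is simple, $3$-connected and has no nontrivial automorphism. Two smoothable fine compactified Jacobians of $X$ are isomorphic if and only if their posets of orbits are, if and only if one is obtained from the other by tensoring with a line bundle, possibly after dualizing.
\end{thm}

As in \cite{AP}, we combine a study of small subposets with a connectedness property. The new point is that each element of rank $2$ carries a central symmetry which is visible in the poset. This forces every isomorphism to be an affine map on multidegrees. Our description of the poset by cells extends the toric arrangements of \cite{OS} and \cite[Section 3]{MRV}; see \cite{Cre} for a related description of V-stability. Deletion, contraction and spanning trees are also the tools of \cite{Viv,FPV}, and Section \ref{sec:poset} overlaps with those papers. We include proofs, since we need the statements before taking the quotient by the lattice of cycles.

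One variant of Question \eqref{eq:question} is left open. Our counterexample in rank $1$ has degenerate bonds. Without degenerate bonds, we can replace $2$ by $1$ only for graphs with no cycle of length $2$ or $4$ (Remark \ref{rem:rank1}).

\section{Preliminaries}

\subsection{Posets}
The \emph{rank} of an element $w$ of a poset $P$ is the largest $r$ for which there is a chain $w_0<\dots<w_r=w$. We write $P^{\le r}$ for the subposet of elements of rank at most $r$. A poset is \emph{connected} if any two elements are joined by a sequence in which consecutive terms are comparable.

\subsection{Graphs}
Graphs are finite, connected and unweighted, and may have loops and parallel edges. Let $\Gamma$ have vertex set $V$ and edge set $E$. Fix an orientation, with source and target maps $s$ and $t$, and define $\partial\colon\Z^E\to\Z^V$ by $\partial e=t(e)-s(e)$. The kernel of $\partial$ is $H=H_1(\Gamma,\Z)$, and its image is the group $\Lambda$ of divisors of degree zero. We put $H_\R=H\otimes\R$. The corresponding objects for a graph $\Gamma'$ are denoted with a prime.

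A \emph{hemisphere} is a subset $S\subset V$ such that the induced subgraphs $\Gamma(S)$ and $\Gamma(S^c)$ are nonempty and connected. Its \emph{bond} is the set $E(S,S^c)$ of edges joining $S$ to $S^c$, and $\delta_S=|E(S,S^c)|$. Its \emph{oriented bond} is the linear form
\[
b_S(\xi)=(\partial\xi)(S)=\sum_{e\text{ entering }S}\xi_e-\sum_{e\text{ leaving }S}\xi_e
\]
on $\R^E$. Let $\B$ be the set of oriented bonds. They are the primitive integral forms of minimal support that vanish on $H$. We have $b_{S_1}+\dots+b_{S_n}=0$ if and only if all vertices lie in the same number of the sets $S_i$. The oriented bonds of a contraction $\Gamma/F$ are those of $\Gamma$ whose support avoids $F$.

A \emph{cyclic equivalence} is a bijection $E\to E'$ that identifies the cycles of $\Gamma$ with those of $\Gamma'$. A \emph{signed cyclic equivalence} is an isomorphism $L\colon\Z^E\to\Z^{E'}$ that takes each edge to plus or minus an edge and satisfies $L(H)=H'$. It induces a cyclic equivalence, and $b'\mapsto b'\circ L$ is a bijection $\B'\to\B$. By Whitney's $2$-isomorphism theorem, every cyclic equivalence can be signed, and a cyclic equivalence between simple $3$-connected graphs comes from an isomorphism \cite[Section 5.3]{Ox}.

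The \emph{biconnected components} of a graph without bridges are the maximal subgraphs in which any two edges lie on a cycle; each loop is a component.

\subsection{Stability conditions}
A \emph{cell} of $\R$ is an integer point or an interval $(k,k+1)$ with $k\in\Z$. A \emph{cell} of $\R^E$ is a product $c=\prod_e c_e$ of cells of $\R$. We put
\[
\E(c)=\{e\in E: c_e\text{ is a point}\},\qquad k(c)=(\inf c_e)_{e\in E}\in\Z^E .
\]
For $b\in\B$, the set $b(c)$ is an integer point if $b$ is supported on $\E(c)$, and an open interval with integer endpoints otherwise. In both cases it is a union of cells of $\R$.

\begin{Def}\label{def:stab}
A \emph{stability condition} on $\Gamma$ is a function $\nu\colon\B\to\frac12\Z$ such that $\nu(-b)=-\nu(b)$ and, whenever $b_1+b_2+b_3=0$, there are real numbers $r_1+r_2+r_3=0$ with $r_i$ in the same cell as $\nu(b_i)$. A bond is \emph{degenerate} if its value is an integer, and $\nu$ is \emph{general} if no bond is degenerate.

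A cell $c$ is \emph{polystable} if $\nu(b)\in b(c)$ for every $b\in\B$. The polystable cells form a poset $\tPD_\nu(\Gamma)$, in which $c\ge c'$ if $c\subset\overline{c'}$. The group $H$ acts on it by translation, and $\PD_\nu(\Gamma)$ is the quotient poset.
\end{Def}

\begin{Rem}\label{rem:convex}
If two polystable cells differ only in one coordinate, then every cell between them is polystable. Indeed, for a cell $c'$ in the other coordinates and $b\in\B$, the set $\{r\in\R:\nu(b)\in b(c'\times\{r\})\}$ is convex.
\end{Rem}

\begin{Def}\label{def:equiv}
An \emph{equivalence} from $(\Gamma,\nu)$ to $(\Gamma',\nu')$ is a signed cyclic equivalence $L$ together with a vector $a\in\Z^{E'}$ such that
\[
\nu'(b')=\nu(b'\circ L)+b'(a)\quad\text{for all }b'\in\B'.
\]
\end{Def}

Given an equivalence, the map $\xi\mapsto L\xi+a$ identifies the polystable cells and their orbits. It therefore induces an isomorphism $\PD_\nu(\Gamma)\cong\PD_{\nu'}(\Gamma')$.

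\subsection{Divisors on graphs}
We compare these definitions with the usual ones. As in \cite{AP}, a \emph{pseudo-divisor} of degree $d$ is a pair $(\E,D)$, where $\E\subset E$ and $D$ is a divisor of degree $d$ on the graph obtained by inserting a vertex $v_e$ in each $e\in\E$, with $D(v_e)=1$. We have $(\E,D)\ge(\E',D')$ if the second pair is obtained from the first by moving the chips on some of the $v_e$ to end-vertices of $e$.

A \emph{V-stability condition} of degree $d$ \cite[Section 2]{FPV} assigns an integer $\n_S$ to each hemisphere, subject to two conditions.
\begin{enumerate}
\item We have $\n_S+\n_{S^c}+\delta_S-d\in\{0,1\}$. If this number is $0$, then $S$ is called degenerate.
\item If three hemispheres $S_i$ partition $V$ and $j$ of them are degenerate, then $j\ne2$, and $\sum_i(\n_{S_i}+\frac12\delta_{S_i})-d$ lies in $\{1,2\}$, $\{1\}$ or $\{0\}$ for $j=0$, $1$ or $3$ respectively.
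\end{enumerate}
A pseudo-divisor of degree $d$ is \emph{polystable} if $D(S)+|\E\cap E(S,S)|\ge\n_S$ for every hemisphere $S$, with strict inequality when $S$ is degenerate and $E(S,S^c)\not\subset\E$.

Fix a divisor $D_0$ of degree $d$. Let $i_S$ be the number of edges entering $S$, and put $m_S=\n_S-D_0(S)+i_S$.

\begin{Prop}\label{prop:dictionary}
The formula $\nu(b_S)=\frac12(m_S-m_{S^c})$ gives a bijection between V-stability conditions of degree $d$ and stability conditions. The map
\begin{equation}\label{eq:dictionary}
c\longmapsto\Big(\E(c),\ D_0+\partial k(c)+\sum_{e\in\E(c)}(v_e-t(e))\Big)
\end{equation}
identifies $\PD_\nu(\Gamma)$ with the poset of polystable pseudo-divisors.
\end{Prop}

\begin{proof}
Condition (1) says that $m_S+m_{S^c}\in\{0,1\}$. Thus $\nu(b_S)$ equals $m_S$ if $S$ is degenerate and $m_S-\frac12$ otherwise. The number in (2) is $\sum_i m_{S_i}$. So (2) says that $j\neq 2$, and that $\sum_i\nu(b_{S_i})$ is $\pm\frac12$ for $j=0$ and is $0$ for $j=1,3$. This is the condition for the existence of the $r_i$. Up to a common sign, every triple of oriented bonds with sum zero comes from such a partition. This proves the first claim.

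The map \eqref{eq:dictionary} is a bijection from the $H$-orbits of cells to the pseudo-divisors of degree $d$. Moving the chip on $v_e$ to $t(e)$ or to $s(e)$ replaces $c_e$ by the adjacent interval on its right or on its left, so the two orders agree. Finally,
\[
D(S)+|\E\cap E(S,S)|-\n_S=\sup b_S(c)-m_S.
\]
Hence the inequalities for $S$ and $S^c$ together say that $\nu(b_S)\in b_S(c)$.
\end{proof}

\begin{Exa}\label{exa:pol}
(a) A polarization $\mu\in\R^V$ of degree $d$ defines $\n_S=\lceil\mu(S)-\delta_S/2\rceil$, and we recover the polystable divisors of \cite{AAPT}, up to sign conventions. Choose $\phi\in\R^E$ with $\partial\phi=\mu-D_0+\frac12\sum_e\partial e$. Then the stability condition is $\nu^\phi$, where $\nu^\phi(b)$ is the element of $\frac12\Z$ in the same cell as $b(\phi)$. Every $\phi$ arises from some $\mu$.

(b) For a vertex $v_0$, the $(v_0,\mu)$-quasistability of \cite{AP} asks that $D(S)+|\E\cap E(S,S)|\ge\mu(S)-\delta_S/2$ for all hemispheres, strictly if $v_0\notin S$. This is polystability for the general stability condition defined by $\mu+\varepsilon\sum_v(v-v_0)$, with $\varepsilon>0$ small. The resulting poset is $\QD_{v_0,\mu}(\Gamma)$.

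(c) The canonical polarization of degree $g-1$ has $\mu(S)-\delta_S/2=|E(S,S)|-|S|$. With $D_0=\sum_e t(e)-\sum_v v$, construction (a) gives $\nu=0$, whose poset is the one denoted $\overline{\mathcal{OP}}_\Gamma$ in \cite{CV1}, up to reversing the order. Construction (b) gives
\[
\kappa_{v_0}(b_S)=\begin{cases}\phantom{-}1/2&\text{if }v_0\notin S,\\-1/2&\text{if }v_0\in S,\end{cases}
\]
whose poset is $\QD(\Gamma)$. Vertex weights only change $D_0$.
\end{Exa}

\section{The poset of polystable divisors}\label{sec:poset}

Fix a pair $(\Gamma,\nu)$. Let $e$ be an edge that is not a bridge, and let $k\in\Z$. Every hemisphere $S$ of $\Gamma\setminus e$ is a hemisphere of $\Gamma$. Giving it the value $\nu(b_S)-k\,b_S(e)$ defines a stability condition $\nu_{e,k}$ on $\Gamma\setminus e$, because the integers $k\,b_S(e)$ add up to zero on each triple in Definition \ref{def:stab}.

\begin{Lem}\label{lem:deletion}
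A cell $c'$ of $\R^{E\setminus e}$ is polystable for $\nu_{e,k}$ if and only if $c=c'\times\{k\}$ is polystable for $\nu$.
\end{Lem}

\begin{proof}
The first condition says that $\nu(b_S)\in b_S(c)$ for the hemispheres of $\Gamma\setminus e$. Assume it, and let $S$ be any other hemisphere of $\Gamma$. After possibly replacing $S$ by $S^c$, the removal of $e$ splits $\Gamma(S)$ into two components, with vertex sets $S_1$ and $S_2$. Both are joined to $S^c$ because $\Gamma\setminus e$ is connected, so both are hemispheres of $\Gamma\setminus e$.

We have $b_S=b_{S_1}+b_{S_2}$. The only coordinate occurring in both summands is $\xi_e$, which is constant on $c$. Hence $b_S(c)=b_{S_1}(c)+b_{S_2}(c)$. Choose $r_i$ in the cell of $\nu(b_{S_i})$ such that $r_1+r_2$ is in the cell of $\nu(b_S)$. The three sets are unions of cells, so $r_i\in b_{S_i}(c)$, then $r_1+r_2\in b_S(c)$, and finally $\nu(b_S)\in b_S(c)$.
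\end{proof}

\begin{Cor}\label{cor:tree}
Given a spanning tree $T$ and integers $k_e$ for $e\notin T$, there is a unique polystable cell $z$ with $z_e=\{k_e\}$ for all $e\notin T$.
\end{Cor}

\begin{proof}
By Lemma \ref{lem:deletion} we may assume that $\Gamma=T$. Then the oriented bonds are the forms $\pm\xi_e$, and each prescribes one coordinate of $z$.
\end{proof}

We call these cells \emph{tree cells}. For a cell $c$ and $h\in H_\R$, let $c^h$ be the cell containing $\xi+\varepsilon h$, for $\xi\in c$ and small $\varepsilon>0$. It depends only on $c$ and on the signs of $h$ on $\E(c)$. Put $\Gamma_c=\Gamma/(E\setminus\E(c))$. Restriction to $\E(c)$ maps $H_\R$ onto $H_1(\Gamma_c,\R)$.

\begin{Lem}\label{lem:star}
If $c$ is polystable, then the polystable cells $c'\le c$ are exactly the cells $c^h$ with $h\in H_\R$.
\end{Lem}

\begin{proof}
Given $b\in\B$, choose $\xi\in c$ with $b(\xi)=\nu(b)$. Then $b(\xi+\varepsilon h)=\nu(b)$, so $c^h$ is polystable.

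Conversely, let $c'\le c$ be polystable. Direct each edge $e\in\E(c)\setminus\E(c')$ of $\Gamma_c$ along or against the fixed orientation, according as $c'_e$ lies to the right or to the left of $c_e$. Suppose that a directed edge from $p$ to $q$ lies on no directed cycle. The set $W$ of vertices of $\Gamma_c$ reachable from $q$ along directed edges induces a connected subgraph and misses $p$. Let $S$ be the vertex set of the component of $\Gamma_c(W^c)$ that contains $p$. Then $S$ is a hemisphere, every directed edge of its bond points out of $S$, and at least one such edge exists. Since $b_S(c)=\{\nu(b_S)\}$, we get $b_S<\nu(b_S)$ on $c'$, a contradiction.

So every directed edge lies on a directed cycle. The sum of all directed cycles lifts to some $h\in H$, and $c'=c^h$.
\end{proof}

Thus the cells below $c$ correspond to the faces of the arrangement of hyperplanes $h_e=0$ in $H_1(\Gamma_c,\R)$, with $c$ corresponding to the origin. Chains of $\PD_\nu(\Gamma)$ lift to chains of cells, so
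\begin{equation}\label{eq:rank}
\text{the rank of $c$, and of its class in $\PD_\nu(\Gamma)$, is }b_1(\Gamma_c).
\end{equation}

If $e$ is not a loop, then $\nu$ restricts to a stability condition on $\Gamma/e$, which we still call $\nu$. The projection $\pi\colon\R^E\to\R^{E\setminus e}$ takes polystable cells to polystable cells and identifies $H$ with $H_1(\Gamma/e,\Z)$.

\begin{Prop}\label{prop:lift}
\begin{enumerate}
\item If $e$ is not a loop, then $\pi\colon\tPD_\nu(\Gamma)\to\tPD_\nu(\Gamma/e)$ is surjective.
\item The closure of every polystable cell contains a tree cell.
\end{enumerate}
\end{Prop}

\begin{proof}
We prove both statements by induction on $|E|$.

(1) Let $c'$ be polystable for $\Gamma/e$. By induction and Lemma \ref{lem:star}, $c'=(z')^{\pi(h)}$ for some $h\in H_\R$ and some tree cell $z'$, with tree $T'$. Let $z$ be the tree cell of $\Gamma$ with tree $T'\cup\{e\}$ and the same coordinates as $z'$ outside this tree. By uniqueness $\pi(z)=z'$, and hence $\pi(z^h)=c'$.

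(2) Let $c$ be polystable. If every edge is a loop or a bridge, replace each loop coordinate of $c$ by an integer in its closure. Otherwise let $e$ be an edge that is neither. Put $c'=\pi(c)$ and construct $z^h$ as in (1). If $c=z^h$, we are done. If not, these two cells differ only in the coordinate $e$. By Remark \ref{rem:convex} there is an integer $k\in\overline{c_e}$ such that $c'\times\{k\}$ is polystable. We conclude by Lemma \ref{lem:deletion} and the induction hypothesis for $\Gamma\setminus e$.
\end{proof}

\begin{Rem}\label{rem:toric}
A cell is polystable for $\nu^\phi$ if and only if it meets $\phi+H_\R$. Indeed, every cell that meets this space is polystable. By the uniqueness in Corollary \ref{cor:tree}, every tree cell $z$ meets it, and then so does every $z^h$. So $\PD_{\nu^\phi}(\Gamma)$ is the poset of faces cut out on the torus $(\phi+H_\R)/H$ by the hyperplanes $\xi_e\in\Z$, as in \cite[Section 3]{MRV}.
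\end{Rem}

The next result plays the role of the upper-connectedness in \cite[Section 3]{AP}.

\begin{Prop}\label{prop:connected}
The poset $\tPD_\nu(\Gamma)^{\le1}$ is connected.
\end{Prop}

\begin{proof}
We first show that $\tPD_\nu(\Gamma)$ is connected, by induction on $|V|$. If $|V|=1$, all cells are polystable and the claim is clear. Otherwise contract an edge that is not a loop. The fibers of $\pi$ are nonempty by Proposition \ref{prop:lift} and connected by Remark \ref{rem:convex}. Every comparable pair of cells of $\Gamma/e$ lifts to a comparable pair $c\ge c^h$, by Lemma \ref{lem:star}. The claim follows.

Now join two given cells by a sequence of comparable cells, and choose a cell of rank $0$ below both members of each consecutive pair. Two successive choices lie below a common cell $c$. They are regions of the hyperplane arrangement attached to $c$, so one can pass from one to the other across faces of codimension one. These faces are cells of rank $1$.
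\end{proof}

\begin{Prop}\label{prop:reduction}
If $e$ is a bridge, or belongs to a degenerate bond with two edges, then $\pi$ induces an isomorphism $\PD_\nu(\Gamma)\cong\PD_\nu(\Gamma/e)$.
\end{Prop}

\begin{proof}
Let $c$ be polystable. In the first case $c_e$ is the cell containing $\nu(\xi_e)$. In the second case there is an oriented bond $b=\xi_e\pm\xi_{e_1}$ with $\nu(b)\in\Z$, and $\nu(b)\in c_e\pm c_{e_1}$ forces $c_e=\nu(b)\mp c_{e_1}$. So $\pi$ is injective on polystable cells. It is surjective by Proposition \ref{prop:lift}, and these formulas show that its inverse preserves the order.
\end{proof}

\begin{Def}
A pair $(\Gamma,\nu)$ is \emph{reduced} if it has no bridge and no degenerate bond with two edges. A \emph{reduction} of a pair is a reduced pair obtained from it by a sequence of contractions as in Proposition \ref{prop:reduction}.
\end{Def}

If $\nu$ is general, the reduced graph is $\Gamma/\Br(\Gamma)$. If $\nu=0$, it is a $3$-edge-connectivization of $\Gamma$.

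\section{Special posets}

In this section $(\Gamma,\nu)$ is reduced. We describe the subposets lying below an element of rank at most $2$.

\begin{Lem}\label{lem:low}
A polystable cell $c$ has rank $0$ if and only if $\E(c)=\emptyset$, and rank $1$ if and only if $|\E(c)|=1$. If it has rank $2$, then either $\Gamma_c$ consists of two loops, or $\E(c)$ is a degenerate bond with three edges.
\end{Lem}

\begin{proof}
Every bond of $\Gamma_c$ is degenerate, because it takes a single integer value on $c$. So every bond of $\Gamma_c$ has at least three edges. If $\Gamma_c$ has $n\ge2$ vertices, it therefore has at least $3n/2$ edges that are not loops, and $b_1(\Gamma_c)\ge n/2+1$. Hence $b_1(\Gamma_c)\le2$ forces $\Gamma_c$ to be a single vertex with loops, or two vertices joined by three edges. Now use \eqref{eq:rank}.
\end{proof}

We call the cells of rank $0$ \emph{chambers}. A polystable cell with $\E(c)=\{e\}$ is a \emph{wall of type $e$}. The map $c\mapsto x(c)=\partial k(c)$ identifies the elements of rank $0$ of $\PD_\nu(\Gamma)$ with a subset $\Sigma\subset\Lambda$. Up to adding $D_0$, this is the set of stable multidegrees. Exactly two chambers lie below a wall of type $e$, and their corners $k(c)$ differ by $e$. We say that the wall \emph{joins} the corresponding points $x$ and $x+\partial e$ of $\Sigma$.

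\begin{Lem}\label{lem:walls}
Let $e$ be an edge.
\begin{enumerate}
\item If $x$ and $x+\partial e$ lie in $\Sigma$, then exactly one $H$-orbit of walls of type $e$ joins $x$ to $x+\partial e$.
\item Walls of type $e$ exist. Up to translation by $H$, any two are connected by a sequence of walls of type $e$ in which consecutive terms lie below a common cell of rank $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Choose $k\in\Z^E$ with $\partial k=x$; it is unique modulo $H$. The cells $k+(0,1)^E$ and $k+e+(0,1)^E$ are polystable. By Remark \ref{rem:convex}, so is the cell between them.

(2) Since $e$ lies on a cycle, every wall of type $e$ has a translate with $c_e=\{0\}$. By Lemma \ref{lem:deletion}, the polystable cells with $c_e=\{0\}$ form a copy of $\tPD_{\nu_{e,0}}(\Gamma\setminus e)$, which is nonempty by Corollary \ref{cor:tree}. This identification lowers ranks by one, by \eqref{eq:rank}, because $e$ is not a bridge of $\Gamma_c$. Now apply Proposition \ref{prop:connected} to $\Gamma\setminus e$.
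\end{proof}

Let $w\in\PD_\nu(\Gamma)$ have rank $2$, and let $Z_w\subset\Sigma$ be the set of elements of rank $0$ below $w$. Define a simple graph $G_w$ on $Z_w$ by making two distinct points adjacent if they lie below a common element $w_1<w$ of rank $1$. This graph depends only on the abstract poset.

\begin{Prop}\label{prop:symmetry}
The graph $G_w$ is a cycle of length $4$ or $6$, or a path, possibly with a single vertex. Let $\iota_w$ be the antipodal map of the cycle, or the reversal of the path.
\begin{enumerate}
\item The sum $x+\iota_w(x)\in\Lambda$ does not depend on $x\in Z_w$.
\item Let the cell $c$ represent $w$, and let $e\in\E(c)$. Exactly two walls of type $e$ lie below $c$. If they join $x_1$ to $x_1+\partial e$ and $x_2$ to $x_2+\partial e$, then $\iota_w(x_1)=x_2+\partial e$ and $\iota_w(x_2)=x_1+\partial e$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemmas \ref{lem:star} and \ref{lem:low}, the cells below $c$ are the faces of an arrangement of two or three distinct lines in a plane, one for each edge of $\E(c)$. The map $c^h\mapsto c^{-h}$ exchanges the two walls of each type, and it exchanges the two sides of each line. On chambers we have
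\[
x(c^h)+x(c^{-h})=2\,\partial k(c)-\sum_{e\in\E(c)}\partial e .
\]
So this map induces a point reflection of $Z_w$ with properties (1) and (2). It remains to compute $G_w$ and to check that the reflection is $\iota_w$.

Suppose that $\E(c)=\{e_1,e_2\}$. Up to translation, the four chambers give, in cyclic order, the points $0$, $u_1$, $u_1+u_2$, $u_2$, where $u_i=\partial e_i$. If $u_1$ and $u_2$ are linearly independent, then $G_w$ is a $4$-cycle and the reflection is antipodal. Otherwise $u_1=\pm u_2$ or some $u_i$ is zero. Then $G_w$ is a path on at most three equally spaced points, and the reflection reverses it.

Suppose that $\E(c)=\{e_1,e_2,e_3\}$ is the bond of a hemisphere $S$. Choose $u_i=\pm\partial e_i$ with $u_i(S)=1$. Up to translation, the six chambers give, in cyclic order,
\[
u_1,\quad u_1+u_2,\quad u_2,\quad u_2+u_3,\quad u_3,\quad u_3+u_1,
\]
and the reflection is $y\mapsto u_1+u_2+u_3-y$. Evaluating on $S$ shows that no $u_i$ is a sum of two of these vectors. If the $u_i$ are distinct, then $G_w$ is a $6$-cycle and the reflection is antipodal. If exactly two are equal, say $u_2=u_3$, then $G_w$ is the path $u_1,\ u_1+u_2,\ u_2,\ 2u_2$. If all are equal, it is the path $u_1,\ 2u_1$. In the last two cases the reflection reverses the path.
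\end{proof}

Finally, the chambers determine the stability condition.

\begin{Lem}\label{lem:range}
For $b\in\B$, the union of the sets $b(c)$, as $c$ runs over the chambers, is a bounded interval with midpoint $\nu(b)$.
\end{Lem}

\begin{proof}
Let $b=b_S$. Each $b(c)$ is an interval $(m,m+\delta_S)$ with $m\in\Z$ that contains $\nu(b)$. The family of all such intervals is symmetric about $\nu(b)$, since $2\nu(b)\in\Z$. So it is enough to show that each of them occurs.

Contract spanning trees of $\Gamma(S)$ and $\Gamma(S^c)$. The only oriented bonds of the resulting graph are $\pm b$, so any open cell $c'$ with $b(c')=(m,m+\delta_S)$ is polystable for it. Lift $c'$ to a polystable cell $c$ of $\Gamma$ by Proposition \ref{prop:lift}. As $\Gamma$ has no bridges, some $h\in H_\R$ has no zero coordinate. Then $c^h$ is a chamber and $b(c^h)=b(c')$.
\end{proof}

\section{Torelli theorem for graphs}

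\begin{Thm}\label{thm:main}
Let $(\Gamma,\nu)$ and $(\Gamma',\nu')$ be graphs with stability conditions, and choose a reduction of each. The following are equivalent.
\begin{enumerate}
\item $\PD_\nu(\Gamma)\cong\PD_{\nu'}(\Gamma')$.
\item $\PD_\nu(\Gamma)^{\le2}\cong\PD_{\nu'}(\Gamma')^{\le2}$.
\item The two reductions are equivalent.
\end{enumerate}
Moreover, every isomorphism as in (2) agrees, on the elements of rank $0$, with the isomorphism induced by an equivalence of the reductions.
\end{Thm}

The main step is the following lemma.

\begin{Lem}\label{lem:affine}
Assume that both pairs are reduced, and let $f$ be an isomorphism as in (2). There are an isomorphism $A\colon\Lambda\to\Lambda'$ and an element $a_0\in\Lambda'$ such that $f(x)=Ax+a_0$ for all $x\in\Sigma$.
\end{Lem}

\begin{proof}
Let $w$ have rank $2$. The map $f$ restricts to an isomorphism $G_w\to G_{f(w)}$, so $f\circ\iota_w=\iota_{f(w)}\circ f$. By Proposition \ref{prop:symmetry}(1) for $\Gamma'$, the sum $f(x)+f(\iota_w(x))$ is constant on $Z_w$. In the notation of Proposition \ref{prop:symmetry}(2), this gives
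\begin{equation}\label{eq:parallel}
f(x_1+\partial e)-f(x_1)=f(x_2+\partial e)-f(x_2).
\end{equation}
By Lemma \ref{lem:walls}(2), the difference $f(x+\partial e)-f(x)$ is therefore the same for all walls of type $e$. Call it $M(e)$, and extend $M$ to a homomorphism $\Z^E\to\Lambda'$.

By Proposition \ref{prop:connected}, any two chambers $c_0$ and $c$ are connected by successively crossing walls. Adding up the differences along the way gives
\[
f(x(c))-f(x(c_0))=M\big(k(c)-k(c_0)\big).
\]
Taking $c=c_0+h$ with $h\in H$, we find $M(H)=0$. Hence $M=A\circ\partial$ for a homomorphism $A\colon\Lambda\to\Lambda'$, and $f(x)=Ax+a_0$ on $\Sigma$.

The same argument applies to $f^{-1}$. The differences of points of $\Sigma$ include every $\partial e$, so they generate $\Lambda$, and likewise for $\Lambda'$. The linear parts of $f$ and $f^{-1}$ are therefore inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
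By Proposition \ref{prop:reduction} we may assume that both pairs are reduced. We have seen that (3) implies (1), and (1) clearly implies (2). Let $f$ be as in (2), and let $A$ and $a_0$ be given by Lemma \ref{lem:affine}.

Let $x\neq y$ be points of $\Sigma$. By Lemma \ref{lem:walls}(1), the number of elements of rank $1$ above both is the number of edges $e$ with $\partial e=\pm(y-x)$. The number of elements of rank $1$ that lie above $x$ and above no other point is the number of loops. These numbers are preserved by $f$, and on both graphs every edge is the type of some wall. So $A$ takes the family of pairs $(\pm\partial e)_{e\in E}$ to the family $(\pm\partial'e')_{e'\in E'}$, with multiplicities. Hence there is an isomorphism $L\colon\Z^E\to\Z^{E'}$, taking each edge to plus or minus an edge, such that $\partial'L=A\partial$. As $A$ is injective, $L(H)=H'$.

Write $L((0,1)^E)=k_0+(0,1)^{E'}$ with $k_0\in\Z^{E'}$, and choose $a\in\Z^{E'}$ with $\partial'(k_0+a)=a_0$. For every open cell $c$ we then have
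\[
\partial'k(Lc+a)=A\,\partial k(c)+a_0.
\]
Since $A\Sigma+a_0=\Sigma'$, the map $\xi\mapsto L\xi+a$ takes the chambers of $\Gamma$ bijectively to those of $\Gamma'$, and it induces $f$ on $\Sigma$. Let $b'\in\B'$. Applying Lemma \ref{lem:range} to $b'$ and to $b'\circ L$ gives $\nu'(b')=\nu(b'\circ L)+b'(a)$. So $(L,a)$ is an equivalence.
\end{proof}

We now specialize to quasistable divisors. Without the truncation, the next statement is the main theorem of \cite{AP}.

\begin{Cor}\label{cor:can}
We have $\QD(\Gamma)^{\le2}\cong\QD(\Gamma')^{\le2}$ if and only if the biconnected components of $\Gamma/\Br(\Gamma)$ and of $\Gamma'/\Br(\Gamma')$ can be matched in isomorphic pairs.
\end{Cor}

\begin{proof}
By Theorem \ref{thm:main} we may assume that there are no bridges, and we must decide when $(\Gamma,\kappa_{v_0})$ and $(\Gamma',\kappa_{v_0'})$ are equivalent. The base vertex is immaterial, since $\kappa_v(b)-\kappa_{v_0}(b)=b(a)$ whenever $\partial a=v_0-v$. The bonds of $\Gamma$ are those of its biconnected components, and $H$ is the direct sum of their lattices of cycles. On each component $\kappa_{v_0}$ restricts to $\kappa_v$, where $v$ is the vertex of the component nearest to $v_0$. A cyclic equivalence matches the components. So it is enough to show that two biconnected graphs are isomorphic if they admit an equivalence $(L,a)$.

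The two graphs have the same number of edges and the same genus, and hence the same number $n$ of vertices. If $n=1$ there is nothing to prove. Otherwise every $\{v\}$ is a hemisphere of $\Gamma$. Write $b_{\{v\}}=b_{S_v}\circ L$, where $S_v$ is a hemisphere of $\Gamma'$. Since $\sum_v b_{\{v\}}=0$, we have $\sum_v b_{S_v}=0$. So all vertices of $\Gamma'$ lie in the same number $m$ of the sets $S_v$. Summing the equalities
\[
\kappa_{v_0'}(b_{S_v})=\kappa_{v_0}(b_{\{v\}})+b_{S_v}(a)
\]
over $v$ gives $n/2-m=n/2-1$. Thus the $n$ nonempty sets $S_v$ partition $V'$, and each is a single vertex $v'$. The bijection underlying $L$ takes the edges at $v$ to the edges at $v'$, so it is an isomorphism of graphs.
\end{proof}

\begin{Cor}\label{cor:any}
Let $\Gamma$ and $\Gamma'$ be graphs with vertices $v_0$ and $v_0'$, and let $\mu$ be any polarization on $\Gamma$. There is a polarization $\mu'$ on $\Gamma'$ with $\QD_{v_0,\mu}(\Gamma)\cong\QD_{v_0',\mu'}(\Gamma')$ if and only if $\Gamma/\Br(\Gamma)$ and $\Gamma'/\Br(\Gamma')$ are cyclically equivalent.
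\end{Cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:main}. Conversely, let $L$ be a signed cyclic equivalence of the contracted graphs. By Example \ref{exa:pol}, the first poset comes from a general stability condition $\nu^\phi$. Let $\phi'$ be equal to $L\phi$ away from the bridges of $\Gamma'$ and to $\frac12$ on them. Then $\nu^{\phi'}$ is general, and the two reductions are equivalent. For a polarization $\mu'$ corresponding to $\phi'$, quasistability is the same as polystability.
\end{proof}

The regions of a central hyperplane arrangement and their adjacencies determine its face poset \cite{BEZ}. The analogous statement fails here, so the bound $2$ in Theorem \ref{thm:main} is optimal.

\begin{Prop}\label{prop:sharp}
There are reduced pairs $(\Gamma,\nu)$ and $(\Gamma',\nu')$, both given by polarizations, such that $\PD_\nu(\Gamma)^{\le1}\cong\PD_{\nu'}(\Gamma')^{\le1}$, while $b_1(\Gamma)=4$ and $b_1(\Gamma')=3$.
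\end{Prop}

\begin{proof}
We regard $\PD^{\le1}$ as a graph, with the elements of rank $1$ as edges, and we use Remark \ref{rem:toric}.

View $K_{2,3}$ as three directed paths of length two with the same endpoints. Let $\phi$ be $0$ on the first edge of each path and $\frac12$ on the second. The bonds with two edges have value $\pm\frac12$, so the pair is reduced. The torus is the plane $y_1+y_2+y_3=0$ modulo its integer points, cut by the lines $y_i\in\frac12\Z$. There are eight triangles, and they are classified by $(\lfloor2y_i\rfloor\bmod2)_i\in(\Z/2)^3$. Crossing the three sides of a triangle changes the three coordinates of this vector, one each. So $\PD^{\le1}$ is the graph of the $3$-dimensional cube.

On a directed $4$-cycle take $\phi=(0,\frac14,\frac12,\frac34)$. This pair is reduced. The torus is a circle cut at four points, so $\PD^{\le1}$ is the graph of the $2$-dimensional cube.

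Gluing graphs at a vertex multiplies the posets, and so takes the Cartesian product of the graphs $\PD^{\le1}$. Let $\Gamma$ be glued from two copies of the first example, and $\Gamma'$ from three copies of the second. In both cases $\PD^{\le1}$ is the graph of the $6$-dimensional cube.
\end{proof}

\begin{Rem}\label{rem:rank1}
Suppose that $\nu$ and $\nu'$ are general and that neither graph has a cycle of length $2$ or $4$. Then Theorem \ref{thm:main} holds with $1$ in place of $2$. Indeed, $f$ was applied to elements of rank $2$ only to prove \eqref{eq:parallel}. Now $\E(c)$ has two edges, and \eqref{eq:parallel} is trivial if one of them is a loop. Otherwise the four points in \eqref{eq:parallel} are distinct and form a $4$-cycle of $\PD^{\le1}$, and so do their images. The sides of the image are four nonzero vectors $\pm\partial'e'$ with sum zero. They cancel in pairs, because $\Gamma'$ has no $4$-cycle, and consecutive sides do not cancel. This gives \eqref{eq:parallel}.

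We do not know whether the condition on cycles can be dropped. Cycles of length four cause a similar difficulty in the reconstruction of a graph from its token graphs \cite{FT}.
\end{Rem}

\section{Torelli theorem for compactified Jacobians}

Let $X$ be a connected nodal curve over an algebraically closed field, with dual graph $\Gamma$ and generalized Jacobian $J(X)$. Its smoothable fine compactified Jacobians are the varieties $\overline J_X(\nu)$ attached to the general V-stability conditions \cite[Theorems B and D]{Viv}. We use the following facts from \cite[Section 2]{Viv} and \cite{CMKV}.
\begin{itemize}
\item The $J(X)$-orbits in $\overline J_X(\nu)$, ordered by reverse inclusion of their closures, form the poset $\PD_\nu(\Gamma)$.
\item The orbit of $(\E,D)$ consists of the push-forwards of the line bundles of multidegree $D|_V$ on the normalization $X_\E$ of $X$ at $\E$. It is isomorphic to $J(X_\E)$.
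\item At a point of this orbit, $\overline J_X(\nu)$ is formally the product of $|\E|$ nodes and a smooth factor.
\end{itemize}
Hence the orbits are the connected components of the loci on which the tangent space has a given dimension. So an isomorphism of varieties induces an isomorphism of posets, as observed in \cite[Section 3]{MRV}.

\begin{Thm}\label{thm:geom}
If $\overline J_X(\nu)$ and $\overline J_{X'}(\nu')$ are isomorphic varieties, then the reductions of $(\Gamma,\nu)$ and $(\Gamma',\nu')$ are equivalent.

Suppose that $X=X'$ and that $\Gamma$ is simple, $3$-connected and has no nontrivial automorphism. Then the following are equivalent.
\begin{enumerate}
\item The varieties $\overline J_X(\nu)$ and $\overline J_X(\nu')$ are isomorphic.
\item Their posets of orbits are isomorphic.
\item For some line bundle $N$ on $X$, one of the maps $I\mapsto I\otimes N$ and $I\mapsto I^\vee\otimes N$ takes $\overline J_X(\nu)$ onto $\overline J_X(\nu')$.
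\end{enumerate}
\end{Thm}

\begin{proof}
The first statement and the implication from (1) to (2) follow from the discussion above and Theorem \ref{thm:main}. Since $X$ is Gorenstein, the maps in (3) are automorphisms of the moduli space of simple torsion-free sheaves of rank $1$. So (3) implies (1).

Assume (2). Both pairs are reduced, so there is an equivalence $(L,a)$ between them. By Whitney's theorem $L$ fixes every edge up to sign. It then fixes every cycle up to sign, and any two edges lie on a common cycle, so $L=\pm\mathrm{id}$.

Under \eqref{eq:dictionary}, a translation of cells or a change of $D_0$ adds a fixed divisor to $D$. The map $c\mapsto-c$ preserves $\E$ and, up to a fixed divisor, replaces $D|_V$ by $-D|_V-\sum_{e\in\E}(s(e)+t(e))$. These are the effects on the orbits of tensoring with a line bundle and of dualizing. This proves (3).
\end{proof}

Without the hypothesis on $\Gamma$, condition (2) does not imply (1).

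\begin{Exa}\label{exa:MRV}
Let $\Gamma_0$ be a biconnected graph that is cyclically equivalent to a graph not isomorphic to it, and put $r=b_1(\Gamma_0)$. By Corollary \ref{cor:can}, the conditions $\kappa$ of these two graphs give two inequivalent general stability conditions $\nu_1$ and $\nu_2$ on $\Gamma_0$. Both come from polarizations. Let $X_1$ and $X_2$ be curves with dual graph $\Gamma_0$, whose components have genus $0$ and $1$ respectively. Join them at a separating node to form $X$. The conditions $(\nu_1,\nu_2)$ and $(\nu_2,\nu_1)$, with value $\pm\frac12$ on the bridge, define two fine compactified Jacobians of $X$ with isomorphic posets.

Suppose that these varieties are isomorphic. On the elements of rank $0$ the isomorphism is induced by an equivalence, which must exchange the two copies of $\Gamma_0$. Take an orbit for which $\E$ is the complement of a spanning tree in the first copy. The differences of the elements of rank $0$ below any orbit span the same space as the vectors $\partial e$ with $e\in\E$. So for the image orbit, $\E$ consists of $r$ edges of the second copy, and it is the complement of a spanning tree there.

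These two orbits are isomorphic to $J(X_2)$ and to $\mathbb G_m^r\times J_0$, where $J_0$ is the Jacobian of the normalization of $X_2$. An isomorphism of varieties between semiabelian varieties is an isomorphism of groups up to translation. So the extension $1\to\mathbb G_m^r\to J(X_2)\to J_0\to0$ would split. But its class takes a cycle of $\Gamma_0$ to the line bundle which, on each component traversed by the cycle, is $\mathcal O(p-q)$ for the two distinct points involved \cite{OS}. This line bundle is nontrivial, a contradiction.
\end{Exa}

\begin{thebibliography}{CMKV}

\bibitem[AAPT]{AAPT} A. Abreu, S. Andria, M. Pacini and D. Taboada, \emph{A universal tropical Jacobian over $M_g^{\mathrm{trop}}$}, arXiv:1912.08675.

\bibitem[AP]{AP} A. Abreu and M. Pacini, \emph{A Torelli theorem for graphs via quasistable divisors}, arXiv:2309.04570.

\bibitem[APP]{APP} A. Abreu, M. Pacini and N. Pagani, \emph{Extending Andreotti's proof of Torelli's theorem to nodal curves}, arXiv:2609.17502.

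\bibitem[BEZ]{BEZ} A. Bj\"orner, P. Edelman and G. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem[CMKV]{CMKV} S. Casalaina-Martin, J. L. Kass and F. Viviani, \emph{The local structure of compactified Jacobians}, Proc. London Math. Soc. \textbf{110} (2015), 510--542.

\bibitem[Cre]{Cre} N. Crepeau, \emph{Stability conditions and subdivisions of Lawrence polytopes}, arXiv:2610.00591.

\bibitem[CV1]{CV1} L. Caporaso and F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. \textbf{153} (2010), 129--171.

\bibitem[CV2]{CV2} L. Caporaso and F. Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. \textbf{13} (2011), 1289--1329.

\bibitem[FPV]{FPV} M. Fava, N. Pagani and F. Viviani, \emph{A complete theory of smoothable compactified Jacobians of nodal curves}, arXiv:2412.03532.

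\bibitem[FT]{FT} R. Fabila-Monroy and A. L. Trujillo-Negrete, \emph{Connected $(C_4,\mathrm{Diamond})$-free graphs are uniquely reconstructible from their token graphs}, arXiv:2207.12336.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, arXiv:1406.2299.

\bibitem[OS]{OS} T. Oda and C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[PT]{PT} N. Pagani and O. Tommasi, \emph{Stability conditions for line bundles on nodal curves}, arXiv:2309.08509.

\bibitem[Viv]{Viv} F. Viviani, \emph{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\end{thebibliography}

\end{document}
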